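\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\backslash\!\backslash}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{\textbf{Step #1:}} \textbf{#2}\par\noindent}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{A simplicial volume inequality for three-manifolds with arbitrary boundary and application to the Willmore energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

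\begin{document}
\maketitle

\begin{abstract}
We bound the simplicial volume of the double of a compact Riemannian $3$-manifold by the scale-invariant integrals of the negative parts of its scalar curvature and of its boundary mean curvature, with explicit universal constants. This removes the hypothesis on the boundary from the volume inequality of Agol, Storm and Thurston. It follows that the Willmore energy of a closed surface embedded in $\R^3$ controls the hyperbolic volume of its complement linearly, whatever the genus.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $(M,g)$ be a compact orientable Riemannian $3$-manifold with smooth boundary, not necessarily connected. We write $|M|$ for its volume, $|\partial M|$ for the area of its boundary, $R$ for its scalar curvature and $\nu$ for the outer unit normal. The mean curvature of the boundary is
$$H:=\frac12\,\mathrm{div}_{\partial M}\,\nu,$$
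so that $H=1$ for the euclidean unit ball. With $f_-:=\max(-f,0)$, two scale-invariant integrals measure how negative these curvatures are:
$$\cR(M,g):=\int_M\left(\frac{R_-}{6}\right)^{3/2},\qquad \cW(M,g):=\int_{\partial M}H_-^2 .$$
The first is at most $|M|$ when $R\ge -6$. The second is at most the Willmore energy of the boundary.

Let $DM$ be the double of $M$ and $\|DM\|$ its simplicial volume (see \cite{Gr82}). Let $v_3=1.0149\dots$ and $v_8=3.6638\dots$ be the volumes of the regular ideal hyperbolic tetrahedron and octahedron. We set
$$V(M):=\frac{v_3}{2}\,\|DM\|.$$
This is half the total volume of the hyperbolic pieces of $DM$. It is the hyperbolic volume of $M$ when $M$ is hyperbolic with cusps or geodesic boundary, and it vanishes for handlebodies and for products of a surface with an interval.

M. Gromov conjectured that the negative part of the scalar curvature of a closed manifold controls its simplicial volume (see \cite{Gr86}). A proof of the integral form of this conjecture in all dimensions has recently been announced in \cite{OAI}. In dimension three it follows, with the sharp constant, from the work of G. Perelman (see \cite{Pe} and \cite{KL}). I. Agol, P. Storm and W. Thurston then treated manifolds with minimal boundary. The following combines the statements of sections 3 and 7 of \cite{AST}.

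\begin{theo}\label{AST}
Assume that $R\ge-6$ and that $\partial M$ is empty or minimal. Then $V(M)\le |M|$.
\end{theo}

Their proof also applies when $H\ge0$. Some information on $H$ is needed, since every knot exterior carries a flat metric. The boundary form of Gromov's inequality is therefore the following question: is there a universal constant $C$ such that
\begin{equation}\label{question}
V(M)\le C\left(\cR(M,g)+\cW(M,g)\right)
\end{equation}
for all $(M,g)$? The point is that (\ref{question}) involves neither the tracefree second fundamental form of the boundary, nor its intrinsic geometry, nor its genus. As far as we know, the existing results for boundaries which are not mean convex concern special geometries. For instance, the complement of a tube around a closed geodesic can be completed by a cusp, as was done by I. Agol in \cite{Ag}, in section 10 of \cite{AST}, and by G. Viaggi in \cite{Vi} with an integral bound on the scalar curvature. A comparison of another kind, involving the total mean curvature and the boundary metric, is studied in \cite{RV}.

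Our main result answers the question.

\begin{theo}\label{main}
Every compact orientable Riemannian $3$-manifold with boundary satisfies
\begin{equation}\label{mainineq}
\sqrt{V(M)}\le\left(\int_M\left(\frac{R_-}{6}\right)^{3/2}\right)^{1/2}+2\left(\int_{\partial M}H_-^2\right)^{1/2}.
\end{equation}
In particular, $V(M)\le 4\int_{\partial M}H_-^2$ whenever $R\ge0$.
\end{theo}

The non-orientable case follows by passing to the orientation cover. The coefficient $1$ of the first term is optimal. The square roots are needed too: we will see that $V\le\cR+C\cW$ fails for every $C$. We do not know the best coefficient for the second term, but it is larger than $0.92$.

For a closed embedded surface $\Sigma$ in a closed manifold $N$, let $N\cut\Sigma$ be the metric completion of $N\setminus\Sigma$. Its boundary is the unit normal bundle of $\Sigma$. Applying theorem \ref{main} to it gives lower bounds on the Willmore energy.

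\begin{cor}\label{willmore}
Let $\Sigma$ be a closed surface embedded in a closed orientable Riemannian $3$-manifold $(N,g)$. Then
\begin{equation}\label{surfineq}
\sqrt{V(N\cut\Sigma)}\le\sqrt{\cR(N,g)}+2\,\|H\|_{L^2(\Sigma)}.
\end{equation}
Every non-empty closed surface $\Sigma$ embedded in $\R^3\subset\Sp^3$ satisfies
\begin{equation}\label{willineq}
\int_\Sigma H^2\ge 4\pi+\frac14\,V(\Sp^3\cut\Sigma).
\end{equation}
\end{cor}

Inequality (\ref{surfineq}) extends the estimate of \cite{AST} for minimal surfaces to all surfaces. As for (\ref{willineq}), the classical bounds for knotted surfaces, due to R. Langevin and H. Rosenberg \cite{LR} and to N. Kuiper and W. Meeks \cite{KM}, count critical points of height functions. They detect invariants such as the bridge number, which do not control the volume. Since there are surfaces of every genus with Willmore energy below $8\pi$ (see \cite{Ku}), the energy bounds neither the genus nor the total curvature. The right-hand side of (\ref{willineq}) is unchanged when unknotted handles are added to $\Sigma$, and its linear growth in $V$ is optimal.

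A second consequence concerns the conformal invariant introduced by J. Escobar in \cite{Es92},
$$Q(M,g):=\inf_{\psi|_{\partial M}\neq0}\ \frac{\int_M\left(8|\nabla\psi|^2+R\psi^2\right)+4\int_{\partial M}H\psi^2}{\left(\int_{\partial M}\psi^4\right)^{1/2}}\in[-\infty,\infty).$$

\begin{cor}\label{escobar}
If $\partial M\neq\emptyset$ and $V(M)>0$, then $Q(M,g)\le-2\sqrt{V(M)}$ for every metric $g$.
\end{cor}

Theorem \ref{main} comes from optimizing a family of inequalities whose constant is sharp.

\begin{theo}\label{family}
For every compact orientable Riemannian $3$-manifold and every $s\in\left(0,\frac12\right]$,
\begin{equation}\label{familyineq}
\left(1-\frac{2\pi}{v_8}\artanh s\right)V(M)\le\cR(M,g)+\frac1{2s}\,\cW(M,g).
\end{equation}
This statement becomes false if $2\pi/v_8$ is replaced by a smaller number.
\end{theo}

Let us describe the proof. In \cite{AST} the doubled metric is smoothed by the method of P. Miao \cite{Mia}, which creates scalar curvature of order $H/\delta$ in a layer of width $\delta$. Where $H<0$ this layer contributes about $\delta^{-1/2}$ to $\cR$, and the estimate is lost. We first separate the two copies of $M$ by a hyperbolic collar, which only has to match the \emph{conformal} structure of the boundary. This gives a finite bound, but with an error proportional to the Euler characteristic of $\partial M$.

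The main work is to remove this dependence. By an inequality of Y. Miyamoto \cite{Miy}, already used in \cite{AST}, the part of $\partial M$ lying in the hyperbolic pieces of $DM$ has its Euler characteristic controlled by $V(M)$. The rest of $\partial M$ can have any genus, so we discard it by cutting the smoothed double along least area spheres and tori. These surfaces depend on $\delta$, and we have no bound on the number of their sheets inside the layer. However, the sheets share the negative curvature of the layer in proportions $\theta_k$ with $\sum\theta_k=1$, and the cost of a share is quadratic. Since $\sum\theta_k^2\le1$, cutting never increases the total cost.

Section \ref{first} introduces a conformal energy and proves the estimate that depends on the genus. Section \ref{cutting} controls this energy after a cut. In section \ref{reduction} we prove (\ref{familyineq}), and in section \ref{conclusion} we deduce theorem \ref{main}, its corollaries and the claims of sharpness. The appendix contains the smoothing formulas and the results we quote.

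\section{First estimates on the conformal energy}\label{first}
From now on $s\in\left(0,\frac12\right]$ is fixed and $d:=\artanh s$. All $3$-manifolds are orientable.

\subsection{The conformal energy of a manifold with boundary}
We use a functional of the type considered in \cite{Es96}. Recall that functions in $W^{1,2}(M)$ lie in $L^6(M)$ and have traces in $L^4$.

\begin{de}
For $\psi\in W^{1,2}(M)$ let
$$J_M(\psi):=\int_M\left(2|\nabla\psi|^2+\frac R4\psi^2+\frac12\psi^6\right)+\int_{\partial M}H\psi^2 .$$
The \emph{conformal energy} of $(M,g)$ is
$$E(M,g):=-\inf_\psi\left(J_M(\psi)+\frac s2\int_{\partial M}\psi^4\right)\ge0.$$
\end{de}

The curvatures of $\tilde g=u^4g$ are
\begin{equation}\label{confchange}
\tilde R=u^{-5}(-8\Delta u+Ru),\qquad \tilde H=u^{-3}(2\partial_\nu u+Hu).
\end{equation}
Hence $J_M(\psi)$ computed for $\tilde g$ equals $J_M(u\psi)$ computed for $g$. The same rule holds for the integral of $\psi^4$ on any surface, so $E$ depends only on the conformal class. For all real $r$, $h$ and $y$ one has
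\begin{equation}\label{pointwise}
\frac r4y^2+\frac12y^6\ge-\left(\frac{r_-}{6}\right)^{3/2},\qquad hy^2+\frac s2y^4\ge-\frac{h_-^2}{2s},
\end{equation}
and therefore
\begin{equation}\label{Ebound}
E(M,g)\le\cR(M,g)+\frac1{2s}\cW(M,g).
\end{equation}
Conversely, a bound on $E$ can be turned into pointwise bounds.

\begin{lem}\label{representative}
For every $\eps>0$ there is a metric conformal to $g$ with
$$R\ge-6,\qquad H\ge-s,\qquad |M|+\frac s2|\partial M|\le E(M,g)+\eps .$$
\end{lem}
\begin{proof}
We may assume $M$ connected. Let $I(\psi)=J_M(\psi)+\frac s2\int_{\partial M}\psi^4$. There is $K$ such that the terms of order zero in $I$ are increasing in $\psi\ge K$, so replacing $\psi$ by $\min(|\psi|,K)$ does not increase $I$. The direct method then gives a minimizer $u$ with $0\le u\le K$. It is a bounded weak solution of
$$-8\Delta u+Ru=-6u^5\ \text{ in }M,\qquad 2\partial_\nu u+Hu=-su^3\ \text{ on }\partial M,$$
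and is thus smooth. By the strong maximum principle and Hopf's lemma, either $u>0$ or $u\equiv0$.

If $u>0$, the metric $u^4g$ has $R=-6$ and $H=-s$, and the constant $1$ is a minimizer for it. Evaluating gives $E=|M|+\frac s2|\partial M|$.

If $u\equiv0$, then $I\ge0$, so the quadratic part of $I$ is non-negative. Let $\varphi>0$ be the first eigenfunction of $-8\Delta+R$ with boundary condition $2\partial_\nu\varphi+H\varphi=0$. By (\ref{confchange}), $\varphi^4g$ has $R\ge0$ and $H=0$. A small constant multiple of this metric is as required.
\end{proof}

Together with the closed case of theorem \ref{AST}, the lemma gives
\begin{equation}\label{perelman}
v_3\|X\|\le-\inf J_X\qquad\text{for every closed Riemannian $3$-manifold }X.
\end{equation}

\subsection{Reflections and conformal gluing}
To keep track of $\partial M$ inside $DM$ we use the symmetry of the double.

\begin{de}
A \emph{reflection} of a compact Riemannian $3$-manifold $Y$ is an isometric involution $\tau$ whose fixed set $S_Y$ is a surface, possibly empty, together with a splitting of $Y\setminus S_Y$ into two disjoint open sets $Y_+$ and $Y_-$ exchanged by $\tau$. We then set
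$$J^\tau_Y(\psi):=J_Y(\psi)+s\int_{S_Y}\psi^4.$$
\end{de}

The surface $S_Y$ is totally geodesic and two-sided, hence orientable, and it meets $\partial Y$ orthogonally. If $Y$ is closed, it is the double of its \emph{half} $M=Y_+\cup S_Y$. Testing $J^\tau_Y$ on even functions then gives
\begin{equation}\label{half}
2E(M,g)\le-\inf J^\tau_Y.
\end{equation}

The next lemma is a gluing statement of a kind familiar for Yamabe constants (see \cite{AB}).

\begin{lem}\label{gluing}
Let $Y$ and $Z$ be compact Riemannian $3$-manifolds with reflections. Let $X$ be obtained by gluing them along a conformal diffeomorphism $\partial Y\to\partial Z$ which commutes with the reflections and respects the splittings. Assume that there are $a,b\ge0$ such that, for all functions $\psi$ on $Y$ and on $Z$ respectively,
\begin{align}
J^\tau_Y(\psi)+\frac s2\int_{\partial Y}\psi^4&\ge-a,\label{hypY}\\
J_Z(\psi)-\frac s2\int_{\partial Z}\psi^4&\ge-b.\label{hypZ}
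\end{align}
Then for every $\eps>0$ there is a smooth metric on $X$ for which the induced involution is a reflection and $J_X^\tau\ge-a-b-\eps$. The same holds without reflections, with $J$ in place of $J^\tau$.
\end{lem}
\begin{proof}
The hypotheses are conformally invariant. After an invariant conformal change on $Z$, we may thus assume that the gluing map is an isometry. Normal coordinates on both sides of the seam $F$ define a smooth structure on $X$. In these coordinates the metric is $dt^2+g_t$ and the involution is $(x,t)\mapsto(\tau x,t)$. The smooth metrics $g^\delta$ of appendix \ref{crease} are therefore invariant. Let $J_\delta$ be the functional $J^\tau_X$ of $g^\delta$.

For $\psi\in C^\infty(X)$ set $J_0(\psi)=J_Y^\tau(\psi)+J^\tau_Z(\psi)$. Adding (\ref{hypY}) and (\ref{hypZ}) shows that $J_0\ge-a-b$. The trace and Young inequalities give constants $c,C>0$ with
$$J_0(\psi)\ge c\,\mathcal N(\psi)-C,\qquad \mathcal N(\psi):=1+\int_X\left(|\nabla\psi|^2+\psi^6\right)+\int_{S_X}\psi^4 .$$

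We rewrite the curvature terms with (\ref{ibp}), on $[-t_*,t_*]$ for $J_\delta$, and on $[-t_*,0]$ and $[0,t_*]$ for $J_0$. In the second case the boundary terms at $t=0$ cancel exactly the integrals of $H\psi^2$ on $\partial Y$ and $\partial Z$. So $J_\delta$ and $J_0$ are given by the same expression, which contains no second derivative of the metric in $t$ near $F$. As $\delta\to0$, the coefficients of $\nabla\psi\otimes\nabla\psi$, $\psi^6$ and $\psi^4$ converge uniformly, and those of $\psi^2$ and $\psi\,\partial_t\psi$ converge in $L^3$. By H\"older's inequality,
$$|J_\delta(\psi)-J_0(\psi)|\le o(1)\,\mathcal N(\psi),$$
with $o(1)$ independent of $\psi$. Hence $J_\delta\ge(1-o(1))J_0-o(1)\ge-a-b-\eps$ for small $\delta$. Without reflections, one omits the integrals on the fixed surfaces.
\end{proof}

\subsection{Control of the trace on a collar}
We now produce manifolds $Z$ satisfying (\ref{hypZ}), with any prescribed conformal structure on the boundary.

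\begin{lem}\label{collars}
Let $(F,g_F)$ be a closed connected orientable surface of constant curvature $\kappa\in\{-1,0,1\}$.
\begin{enumerate}
\item If $\kappa=-1$, then $Z=F\times[-d,d]$ with the metric $dr^2+\cosh^2r\,g_F$ satisfies (\ref{hypZ}) with $b=2\pi|\chi(F)|\,d$.
\item If $\kappa\ge0$, the Riemannian product $Z=F\times[-\ell,\ell]$ satisfies (\ref{hypZ}) with $b=|F|/\ell^2$.
\item If $\kappa=1$, let $Z$ be the ball obtained by closing one end of $F\times[0,\ell]$ with a smooth $O(3)$-invariant cap of non-negative scalar curvature. It satisfies (\ref{hypZ}) with $b=|F|/\ell^2$.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case $R=-6$ and $H=\tanh d=s$. Let $I(\psi)$ be the left-hand side of (\ref{hypZ}). Since $|Z|=|F|(d+\sinh d\cosh d)$ and $|\partial Z|=2|F|\cosh^2d$,
$$I(1)=-|Z|+\frac s2|\partial Z|=-|F|\,d=-2\pi|\chi(F)|\,d.$$
With $w=\psi^2-1$ one finds
$$I(\psi)-I(1)=\int_Z\left(2|\nabla\psi|^2+\frac12w^2\psi^2+w^2\right)-\frac s2\int_{\partial Z}w^2 .$$
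The field $\xi=\tanh r\,\partial_r$ has normal component $s$ on $\partial Z$, and $\mathrm{div}\,\xi=1+\tanh^2r\le2$. Therefore
$$\frac s2\int_{\partial Z}w^2=\frac12\int_Z\mathrm{div}(w^2\xi)\le\int_Z\left(w^2+2|w\psi\,\partial_r\psi|\right)\le\int_Z\left(w^2+\frac12w^2\psi^2+2|\nabla\psi|^2\right),$$
so that $I(\psi)\ge I(1)$.

For the other cases, let $f$ be a function on $[0,\ell]$. Using $s\le\frac12$ and $f^4/\ell\le f^6+\ell^{-3}$,
$$\frac s2f(0)^4\le\frac1{4\ell}\int_0^\ell f^4+\int_0^\ell|f^3f'|\le\int_0^\ell\left(f'^2+\frac12f^6\right)+\frac1{4\ell^2}.$$
We apply this on the segments of length $\ell$ normal to $\partial Z$ and integrate on $\partial Z$. Since $R\ge0$ and $H=0$, the remaining terms of $J_Z$ are non-negative.
\end{proof}

\begin{remark}\label{equivariant}
Suppose that $Y$ has a reflection $\tau$ and that $\partial Y$ consists of spheres and tori. Then $\partial Y$ has a $\tau$-invariant conformal metric of constant curvature. On the tori we take the flat metrics of unit area. On two spheres exchanged by $\tau$ we transport a round metric from one to the other. On a sphere preserved by $\tau$, the conformal involution $\tau$ preserves some round metric. Being connected, this sphere meets $S_Y$, so $\tau$ acts on it as the symmetry in a great circle. Hence $\tau$ extends to a reflection of the products, as $\tau\times\mathrm{id}$, and to a reflection of the union of the balls.
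\end{remark}

\subsection{An estimate depending on the genus}
For a compact surface $F$, let $\chi_-(F)$ be the sum of $\max(-\chi(F_i),0)$ over its components $F_i$.

\begin{prop}\label{genus}
Every compact Riemannian $3$-manifold satisfies
$$V(M)\le E(M,g)+\pi d\,\chi_-(\partial M).$$
\end{prop}
\begin{proof}
Let $Y$ consist of two copies of $M$, so that (\ref{hypY}) holds without reflection for $a=2E(M,g)$. We uniformize each component of $\partial M$ and let $Z$ be the union of the two-ended collars of lemma \ref{collars}. For large $\ell$, (\ref{hypZ}) holds with $b=2\pi d\,\chi_-(\partial M)+\eps$. The glued manifold is diffeomorphic to $DM$. Lemma \ref{gluing} and (\ref{perelman}) give $2V(M)\le a+b+\eps$, and we let $\eps\to0$.
\end{proof}

\section{Control of the energy after a cut}\label{cutting}
Let $X$ be closed with a reflection $\tau$, and let $F\subset X$ be a $\tau$-invariant closed embedded surface, possibly one-sided. At a point of $F\cap S_X$ the normal of $F$ is an eigenvector of $d\tau$, so $F$ is either orthogonal or tangent to $S_X$. In the second case $\tau$ restricts to an isometry of a component of $F$ which has a fixed point with trivial differential. That component is then a component of $S_X$.

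It follows that $\tau$ induces a reflection of $Y=X\cut F$. Its fixed surface $S_Y$ is obtained from $S_X$ by removing the components contained in $F$ and cutting the others along $F$. Each removed component yields one component of $\partial Y$ in $Y_+$ and one in $Y_-$.

In the following statement it is essential that the metric is chosen before $F$.

\begin{theo}\label{cuttheo}
Let $(M,g)$ be a compact Riemannian $3$-manifold and $\eps>0$. There is a smooth metric on $X=DM$, for which the natural involution $\tau$ is a reflection, with the following property. If $F$ is any $\tau$-invariant closed embedded minimal surface, and $Y$ is a $\tau$-invariant union of components of $X\cut F$, then for all $\psi\in W^{1,2}(Y)$
\begin{equation}\label{cutineq}
J_Y^\tau(\psi)+\frac s2\int_{\partial Y}\psi^4\ge-2E(M,g)-\eps .
\end{equation}
\end{theo}

\begin{proof}
Extending $\psi$ by zero, we may assume $Y=X\cut F$. By density we may take $\psi$ smooth on $Y$. Seen on $X$, it may jump across $F$.

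\step{1}{Choice of the metric}
By lemma \ref{representative} we may assume that $R\ge-6$, that $H\ge-s$, and that for some $\mu\in(0,1)$
\begin{equation}\label{choice}
2|M|+\frac s\mu|\partial M|\le2E(M,g)+\frac\eps2 .
\end{equation}
Near $S=\partial M$ the doubled metric is $dt^2+g_t$, with $g_t$ even in $t$ and $t>0$ in $X_+$. We equip $X$ with the invariant metric $g^\delta$ of appendix \ref{crease}. Below, $o(1)$ denotes quantities which tend to $0$ with $\delta$ and do not depend on $F$ or $\psi$.

Let $\rho_\delta(t)$ be the mollifier, extended by zero to $X$. By (\ref{layer}), $R_{g^\delta}+8s\rho_\delta$ is bounded below uniformly on the layer $\{|t|\le\delta\}$, whose volume tends to $0$. Elsewhere it is at least $-6-o(1)$. Since $\partial Y$ is minimal, (\ref{pointwise}) gives
\begin{equation}\label{bulk}
J_Y(\psi)\ge2\int_Y|\nabla\psi|^2-L_+-L_--2|M|-o(1),\qquad L_\pm:=2s\int_{\{0<\pm t<\delta\}}\rho_\delta\,\psi^2 .
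\end{equation}

\step{2}{Estimate on a normal segment}
By Sard's theorem, almost every $x\in S$ is a regular value of the projection $F\cap\{0<t<t_*\}\to S$ and lies outside the curves where $F$ meets $S$ orthogonally. For such an $x$, the points of $F$ on $\{x\}\times(0,\delta]$ are isolated. They cannot accumulate at $(x,0)$, because either this point is not in $F$, or $F$ coincides with $S$ near it. So $F$ meets $\{x\}\times(0,\delta)$ at finitely many heights $t_1<\dots<t_m$.

Set $t_0=0$ and $t_{m+1}=\delta$. For $0\le k\le m$ let
$$\psi_k(x)=\lim_{t\downarrow t_k}\psi(x,t),\qquad \theta_k(x)=\int_{t_k}^{t_{k+1}}2\rho_\delta\,dt .$$
Since $\rho_\delta$ is even with unit mass, $\sum\theta_k=1$, and hence $\sum\theta_k^2\le1$. Young's inequality gives
\begin{equation}\label{share}
\sum_k\theta_k\psi_k^2\le\frac\mu2\sum_k\psi_k^4+\frac1{2\mu}\sum_k\theta_k^2\le\frac\mu2\sum_k\psi_k^4+\frac1{2\mu}.
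\end{equation}
The last term does not depend on $m$.

Let $G(x)=\int_0^\delta|\partial_t\psi|^2dt$, the derivative being taken between the jumps. On $(t_k,t_{k+1})$ we have $|\psi|\le|\psi_k|+\sqrt{\delta G}$, so that $\psi^2\le(1+\sqrt\delta)\psi_k^2+2\sqrt\delta\,G$ for $\delta\le1$. With (\ref{share}) this yields
\begin{equation}\label{segment}
\int_0^\delta2\rho_\delta\,\psi^2\,dt\le(1+\sqrt\delta)\left(\frac\mu2\sum_k\psi_k^4+\frac1{2\mu}\right)+2\sqrt\delta\,G .
\end{equation}

\step{3}{Conclusion}
The numbers $\psi_k(x)$ are the values of $\psi$ at distinct points of $S_Y\cup(\partial Y\cap Y_+)$ which project to $x$. On the layer $g_t^\delta=g_0+O(\delta)$, so the projection onto $(S,g_0)$ has Jacobian at most $1+o(1)$ on any surface. The area formula gives
$$\int_S\sum_k\psi_k^4\le(1+o(1))\left(\int_{S_Y}\psi^4+\int_{\partial Y\cap Y_+}\psi^4\right).$$
We integrate (\ref{segment}) on $S$. As $\mu<1$, we obtain for small $\delta$
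$$L_+\le\frac s2\int_{S_Y}\psi^4+\frac s2\int_{\partial Y\cap Y_+}\psi^4+\int_Y|\nabla\psi|^2+\frac s{2\mu}|\partial M|+o(1).$$
The same estimate holds for $L_-$, with $Y_-$ in place of $Y_+$. Inserting both in (\ref{bulk}),
$$J_Y^\tau(\psi)+\frac s2\int_{\partial Y}\psi^4\ge-2|M|-\frac s\mu|\partial M|-o(1).$$
By (\ref{choice}), any sufficiently small $\delta$ gives (\ref{cutineq}).
\end{proof}

\section{Reduction to the hyperbolic pieces: proof of inequality (\ref{familyineq})}\label{reduction}
We prove a conformally invariant statement, which implies (\ref{familyineq}) by (\ref{Ebound}).

\begin{theo}\label{conformal}
Every compact Riemannian $3$-manifold satisfies
$$\left(1-\frac{2\pi d}{v_8}\right)V(M)\le E(M,g).$$
\end{theo}

\begin{proof}
We may assume $V(M)>0$. Fix $\eps>0$. The use of least area surfaces to obtain invariant decompositions goes back to \cite{MY} and \cite{MS}.

\step{1}{Cutting along spheres}
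Give $X=DM$ the metric of theorem \ref{cuttheo}. In each component of $X$ choose a family of least area spheres as in theorem \ref{spheres}. The isometry $\tau$ takes such a family to another one. The images of all these maps and of their compositions with $\tau$ are thus pairwise disjoint or equal. Their union $F$ is a $\tau$-invariant embedded minimal surface, made of spheres and one-sided projective planes.

The boundary of $X\cut F$ consists of spheres. We cap them with the balls of lemma \ref{collars}, chosen as in remark \ref{equivariant} and long enough that $b\le\eps$. By theorem \ref{cuttheo} and lemma \ref{gluing}, the resulting closed manifold $X_1$ has a metric $g_1$ and a reflection with $J^\tau_{X_1}\ge-2E(M,g)-3\eps$.

The manifold $X$ is recovered from the components of $X_1$ by connected sums, with each other and with copies of $\Sp^1\times\Sp^2$ and $\R P^3$. So $\|X_1\|=\|X\|$ by theorem \ref{additivity}. With (\ref{half}), the half $M_1$ of $X_1$ satisfies
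\begin{equation}\label{M1}
V(M_1)=V(M),\qquad E(M_1,g_1)\le E(M,g)+2\eps .
\end{equation}

Let us check that the components of $X_1$ are irreducible. Such a component $\hat P$ is obtained by capping a component $P$ of the complement of an open tubular neighborhood of $F$. Let $X_0$ be the component of $X$ containing $P$, and let $B\subset\hat P$ be a closed ball containing all the caps. By Tietze's theorem, the inclusion $P\to\hat P$ extends to a map $q:X_0\to\hat P$ with $q(X_0\setminus P)\subset B$. This map sends the generators of $\pi_2(X_0)$ into $B$, so it vanishes on $\pi_2$. Every map $\Sp^2\to\hat P$ can be homotoped into $P$, where $q$ is the inclusion. Hence $\pi_2(\hat P)=0$, and $\hat P$ is irreducible by the Poincar\'e conjecture.

\step{2}{Cutting along tori}
We now apply theorem \ref{cuttheo} to $(M_1,g_1)$, which gives a new metric on $X_1=DM_1$. In the components of $X_1$ with positive simplicial volume, let $T_i$ be the tori of the Jaco--Shalen--Johannson (JSJ) decomposition. Let $f_i$ be a least area map homotopic to $T_i$. The decomposition is unique up to isotopy, so each $\tau\circ f_i$ is a least area map homotopic to some $T_j$. By theorem \ref{tori}, the images of the $f_i$ and $\tau\circ f_i$ form a $\tau$-invariant embedded minimal surface $F_1$, made of tori and one-sided Klein bottles.

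The boundary of a tubular neighborhood of $F_1$ consists of disjoint tori. Each of them is homotopic, hence isotopic (see \cite{Wa}), to one of the $T_i$, and every $T_i$ occurs. This system is thus the JSJ system with some parallel copies added. In particular each hyperbolic piece of $X_1$ appears exactly once among the components of $X_1\cut F_1$.

Let $Y$ be the union of the components of $X_1\cut F_1$ whose interior has a complete hyperbolic metric of finite volume. It is $\tau$-invariant, and its boundary consists of tori. By theorem \ref{additivity} its total hyperbolic volume is
$$\vol(Y)=v_3\|X_1\|=2V(M).$$

We join two copies of $Y$ by the flat product $Z=\partial Y\times[-\ell,\ell]$, with $\ell$ so large that $b\le\eps$. The reflection acts by $\tau$ on each copy and by $\tau\times\mathrm{id}$ on $Z$. By theorem \ref{cuttheo} and lemma \ref{gluing}, the closed manifold $X_2\cong DY$ has a metric $g_2$ with $J^\tau_{X_2}\ge-4E(M_1,g_1)-4\eps$. Moreover $v_3\|X_2\|=2\vol(Y)$. By (\ref{half}) and (\ref{M1}), the half $M_2$ of $X_2$ satisfies
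\begin{equation}\label{M2}
V(M_2)=\vol(Y)=2V(M),\qquad E(M_2,g_2)\le2E(M,g)+6\eps .
\end{equation}
Its boundary $\partial M_2$ is the double of the surface $S_Y$.

\step{3}{Control of the Euler characteristic}
Let $Y_0$ be a component of $Y$ which meets $S_Y$. It is preserved by $\tau$.

No component of $S_Y\cap Y_0$ is a sphere or a disk. Indeed $Y_0$ is irreducible with incompressible boundary, so such a component would cut a ball off $Y_0$. Since $\tau$ exchanges its two sides, both would be balls, and $Y_0$ would be simply connected.

By Mostow--Prasad rigidity, $\tau$ is homotopic on the interior of $Y_0$ to a unique hyperbolic isometry $\sigma$, and $\sigma^2=\mathrm{id}$. Removing small cusp neighborhoods of equal volume leaves a $\sigma$-invariant compact core. The Lefschetz number of a smooth involution of a compact manifold is the Euler characteristic of its fixed set. The fixed sets of $\tau$ and $\sigma$ therefore have the same Euler characteristic.

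In the core, the fixed components of $\sigma$ of dimension $0$, $1$ or $3$ have $\chi\ge0$. Those of dimension $2$ extend to a complete embedded totally geodesic surface $S_\sigma$, possibly empty. So $-\chi(S_Y\cap Y_0)\le-\chi(S_\sigma)$. Cutting along $S_\sigma$ produces a hyperbolic manifold of volume $\vol(Y_0)$ whose geodesic boundary has Euler characteristic $2\chi(S_\sigma)$. Theorem \ref{miyamoto} then gives $-\chi(S_\sigma)\le\vol(Y_0)/v_8$. Summing over the components,
\begin{equation}\label{chi}
\chi_-(\partial M_2)=-2\chi(S_Y)\le\frac{2}{v_8}V(M_2).
\end{equation}

\step{4}{Conclusion}
We apply proposition \ref{genus} to $(M_2,g_2)$. With (\ref{chi}) it reads
$$\left(1-\frac{2\pi d}{v_8}\right)V(M_2)\le E(M_2,g_2).$$
We insert (\ref{M2}), divide by $2$ and let $\eps\to0$.
\end{proof}

\section{Consequences and sharpness: proof of theorem \ref{main}}\label{conclusion}

\begin{proof}[Proof of theorem \ref{main}]
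By convexity, $\artanh s\le s\log3$ on $\left(0,\frac12\right]$. Since $2\pi\log3/v_8=1.88\ldots<2$, inequality (\ref{familyineq}) gives
\begin{equation}\label{tooptimize}
V\le\cR+2sV+\frac{\cW}{2s}\qquad\text{for all }s\in\left(0,\tfrac12\right].
\end{equation}
If $\cW\ge V$ there is nothing to prove. If $\cW=0$ we let $s\to0$. Otherwise we take $2s=\sqrt{\cW/V}$ and obtain $V\le\cR+2\sqrt{V\cW}$, that is $(\sqrt V-\sqrt{\cW})^2\le\cR+\cW$. Hence $\sqrt V\le\sqrt{\cR}+2\sqrt{\cW}$.
\end{proof}

\begin{proof}[Proof of corollary \ref{willmore}]
Each point of $\Sigma$ corresponds to two boundary points of $N\cut\Sigma$, with opposite mean curvatures. So $\cW(N\cut\Sigma,g)=\int_\Sigma H^2$, and (\ref{surfineq}) follows from theorem \ref{main}.

Now let $\Sigma\subset\R^3$, with $0\in\Sigma$. Let $\Sigma_\lambda$ be the image of $\lambda\Sigma$ in the round sphere under the inverse stereographic projection. The conformal invariance of the Willmore energy and (\ref{surfineq}) in $\Sp^3$ give
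$$\int_\Sigma H^2=|\Sigma_\lambda|+\int_{\Sigma_\lambda}H^2\ge|\Sigma_\lambda|+\frac14V(\Sp^3\cut\Sigma).$$
As $\lambda\to\infty$, $\lambda\Sigma$ converges locally smoothly to a plane through the origin. Hence $\liminf|\Sigma_\lambda|\ge4\pi$, as in \cite{LY}.
\end{proof}

\begin{proof}[Proof of corollary \ref{escobar}]
Suppose that $Q(M,g)\ge-4q$ with $q\ge0$. Then $J_M(\psi)\ge-q\left(\int_{\partial M}\psi^4\right)^{1/2}$ when the trace of $\psi$ is non-zero, and by continuity for all $\psi$. So $E(M,g)\le q^2/2s$. By theorem \ref{conformal}, (\ref{tooptimize}) holds with $0$ and $q^2$ in place of $\cR$ and $\cW$. As above this gives $\sqrt{V(M)}\le2q$, which is the claim.
\end{proof}

\begin{proof}[Sharpness in theorems \ref{family} and \ref{main}]
Let $N$ be a compact hyperbolic manifold whose geodesic boundary has area $A>0$. Let $M$ be the complement of the open collar of width $d=\artanh s$, for small $s$. Then $H=-s$ on $\partial M$, and
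$$V(M)=|N|,\qquad\cR=|N|-\frac A2(d+\sinh d\cosh d),\qquad\cW=A\sinh^2d .$$
Consequently $V-\cR-\cW/2s=Ad/2$. If (\ref{familyineq}) holds with a constant $c$ in place of $2\pi/v_8$, then $c\ge A/(2|N|)$.

For every $n\ge2$ there is such a manifold $N_n$, built from $n$ regular truncated tetrahedra, with connected boundary of genus $n$ and $|N_n|/n\to v_8$ (see \cite{FMP}). Since $A=4\pi(n-1)$ for $N_n$, we get $c\ge2\pi/v_8$. This completes the proof of theorem \ref{family}.

As $d\to0$ we have $V-\cR\sim Ad$ and $\cW\sim Ad^2$. So no inequality $V\le\cR+C\cW$ can hold. Moreover $(\sqrt V-\sqrt{\cR})/\sqrt{\cW}\to\frac12\sqrt{A/|N|}$. The coefficient $2$ in (\ref{mainineq}) therefore cannot be lowered below $\sqrt{\pi/v_8}>0.92$.
\end{proof}

\begin{remark}
The connected sum of $k$ figure-eight knots can be realized with length $O(k)$ and with an embedded tube of fixed radius. The boundary $\Sigma$ of the tube of half that radius has Willmore energy $O(k)$, while $V(\Sp^3\cut\Sigma)=2kv_3$. So the linear growth in (\ref{willineq}) cannot be improved.
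\end{remark}

\appendix
\section{Appendix}
\subsection{Formulas for a metric with a crease}\label{crease}
Let $F$ be a closed surface and let $g=dt^2+g_t$ on $F\times[-t_*,t_*]$. Set $K=\frac12\partial_tg_t$ and $h=\mathrm{tr}_{g_t}K$. Where $g$ is smooth, the Gauss and Riccati equations give
\begin{equation}\label{riccati}
R=R_{g_t}-2\partial_th-h^2-|K|^2 .
\end{equation}
The area form satisfies $\partial_t\,dA_t=h\,dA_t$. If $g$ is smooth on $F\times[\alpha,\beta]$, an integration by parts in $t$ thus yields
\begin{equation}\label{ibp}
\int_{F\times[\alpha,\beta]}\frac R4\psi^2=\int_{F\times[\alpha,\beta]}\left(\frac{R_{g_t}+h^2-|K|^2}{4}\psi^2+h\psi\,\partial_t\psi\right)-\int_{F\times\{\alpha,\beta\}}H\psi^2 .
\end{equation}
Here $H$ is the mean curvature for the outer normal: $H=h/2$ at $t=\beta$ and $H=-h/2$ at $t=\alpha$.

Now assume that $g_t$ is continuous, and smooth on each of $\{t\ge0\}$ and $\{t\le0\}$. Following \cite{Mia} we mollify in $t$. Let $\rho\ge0$ be smooth and even, with unit mass and support in $[-1,1]$, and let $\rho_\delta(t)=\rho(t/\delta)/\delta$. Let $0\le\zeta\le1$ be an even cut-off function, equal to $1$ near $0$ and supported in $(-t_*/2,t_*/2)$. We set
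$$g^\delta=dt^2+g^\delta_t,\qquad g_t^\delta=(1-\zeta)\,g_t+\zeta\,(\rho_\delta*g)_t .$$
For small $\delta$ this is a smooth metric, equal to $g$ for $|t|\ge t_*/2$. The following properties are immediate:
\begin{itemize}
\item $g_t^\delta-g_t=O(\delta)$, together with all its derivatives along $F$;
\item $\partial_tg_t^\delta$ is bounded uniformly in $\delta$;
\item $g^\delta-g=O(\delta)$ in $C^2$ on $\{|t|\ge\delta\}$, since the convolution there involves only one side.
\end{itemize}

Suppose finally that $g_t$ is even, and let $H=-h(0^+)/2$ be the mean curvature of the boundary $\{t=0\}$ of $\{t\ge0\}$. The distribution $\partial_t^2g_t$ is the sum of a bounded function and of a Dirac mass of weight $2\,\partial_tg_t|_{0^+}$. On $\{|t|\le\delta\}$ we thus have
$$\partial_t^2g^\delta_t=2\rho_\delta\,\partial_tg_t|_{0^+}+O(1),\qquad g^\delta_t=g_0+O(\delta),\qquad\rho_\delta=O(1/\delta).$$
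Taking the trace gives $\partial_th^\delta=-4H\rho_\delta+O(1)$. By (\ref{riccati}),
\begin{equation}\label{layer}
R_{g^\delta}(x,t)=8H(x)\rho_\delta(t)+O(1)\qquad\text{for }|t|\le\delta .
\end{equation}

\subsection{Least area spheres and tori}

\begin{theo}[W. Meeks and S.-T. Yau, theorem 7 of \cite{MY}]\label{spheres}
Let $X$ be a closed connected Riemannian $3$-manifold. There is a finite, possibly empty, family of maps $f_1,\dots,f_k:\Sp^2\to X$ which generates $\pi_2(X)$ as a $\pi_1(X)$-module, and in which each $f_i$ has least area among the maps whose class is outside the submodule generated by $f_1,\dots,f_{i-1}$. Each member of such a family is a minimal embedding or a double cover of an embedded minimal projective plane. Two maps taken from one such family, or from two of them, have disjoint or equal images.
\end{theo}

\begin{theo}[existence from \cite{SY}, the rest from sections 5 and 6 of \cite{FHS}]\label{tori}
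Let $X$ be a closed orientable irreducible Riemannian $3$-manifold. Every embedded incompressible torus is homotopic to a map of least area. Such a map is a minimal embedding or a double cover of an embedded one-sided minimal Klein bottle. If two incompressible tori can be made disjoint by an isotopy, in particular if they are isotopic, then least area maps homotopic to them have disjoint or equal images.
\end{theo}

\subsection{Simplicial volume and hyperbolic volume}

\begin{theo}[M. Gromov, W. Thurston and T. Soma, see \cite{Gr82} and \cite{So}, with geometrization]\label{additivity}
The simplicial volume of closed orientable $3$-manifolds is additive under connected sums, and vanishes for $\Sp^1\times\Sp^2$ and $\R P^3$. If $X$ is irreducible, $v_3\|X\|$ is the sum of the volumes of the hyperbolic pieces of its JSJ decomposition.
\end{theo}

\begin{theo}[Y. Miyamoto \cite{Miy}, see also section 2 of \cite{AST}]\label{miyamoto}
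Let $N$ be a complete hyperbolic $3$-manifold of finite volume with totally geodesic boundary, not necessarily compact. Then $\vol(N)\ge-\frac{v_8}{2}\chi(\partial N)$.
\end{theo}

\end{document}
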